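\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Char}{\operatorname{char}}
\newcommand{\Hypersurf}{\operatorname{Hypersurf}}
\newcommand{\DHyp}{\operatorname{DHyp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}

\begin{document}

\title[Determinantal hypersurfaces]
{A short proof of the dimension formula\\for determinantal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reichstein and Vistoli proved, in characteristic $0$ or $> n$, that for
$r \geqslant 3$ the map sending the conjugacy class of an $r$-tuple of
$n \times n$ matrices to $\det(x_0 I + x_1 A_1 + \dots + x_r A_r)$ is
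generically finite and separable onto its image. Hence the determinantal
hypersurfaces of degree $n$ in $\bbP^r$ form a family of dimension
$(r-1)n^2 + 1$. We give a short proof, valid in every characteristic. It uses
one matrix whose cofactors are products of linear forms, indexed by the paths
in an $n$-gon.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, of any characteristic, and integers $r, n \geqslant 2$.
To a tuple $A = (A_1, \dots, A_r) \in \Mat_n^r$ of $n \times n$ matrices
we attach the form
\[ P_A := \det(x_0 I + x_1 A_1 + \dots + x_r A_r) . \]
The coefficient of $x_0^n$ in $P_A$ is $1$, so $P \colon A \mapsto P_A$ takes
values in an affine chart of the projective space $\Hypersurf_{r,n}$ of
hypersurfaces of degree $n$ in $\bbP^r$. The closure of its image is the
\emph{locus of determinantal hypersurfaces}, written $\DHyp_{r,n}$. Since
simultaneous conjugation of the $A_i$ does not change $P_A$, the map $P$
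factors as
\[ \Mat_n^r \xrightarrow{\ \pi\ } Q_{r,n} := \Mat_n^r /\!\!/ \PGL_n
\xrightarrow{\ \overline{P}\ } \DHyp_{r,n} \subset \Hypersurf_{r,n} . \]
The following is the geometric form of a question of B.~Reichstein.

\begin{question} \label{q1}
Is a general fiber of $\overline{P}$ finite?
\end{question}

Z.~Reichstein and A.~Vistoli~\cite[Theorem 1.3]{rv} answered it by proving the
theorem below for $\Char(k) = 0$ or $> n$. Our aim is to give a simpler proof,
which needs no such hypothesis.

\begin{theorem} \label{thm.main}
Let $r \geqslant 3$ and $n \geqslant 2$. Over any field $k$, the morphism
$\overline{P} \colon Q_{r,n} \to \DHyp_{r,n}$ is generically finite and
separable, and $\dim(\DHyp_{r,n}) = (r-1)n^2 + 1$.
\end{theorem}

We comment on the relation to earlier work.

\smallskip
(1) The upper bound on $\dim(\DHyp_{r,n})$ is a parameter count, which goes
back to Dickson~\cite[Theorem 6]{dickson}. The substance of the theorem is the
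lower bound, together with separability.

\smallskip
(2) From~\cite{rv} we take the plan of expressing the differential through
cofactors and estimating its rank at one well-chosen point. There the problem
is reduced to $r = 3$ by Procesi's description of the field of matrix
invariants. The point is built from two matrices that commute up to a root of
unity, the kernel of the differential is split into $n^2$ character spaces, and
each piece is computed with $q$-trinomial coefficients. We choose a point where
the linear algebra is triangular. This removes all of these steps and treats
every $r \geqslant 3$ at once. It also covers the case
$0 < \Char(k) \leqslant n$, which is left open in~\cite{rv}.

\smallskip
(3) There are homological approaches to the dimension formula. Kleppe and
Mir\'o-Roig~\cite[Theorem 3.8 and Section 10]{km} obtain it in characteristic
$0$ within the deformation theory of determinantal schemes. Leal, Lozano Huerta
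and Vite~\cite[Theorem 1]{llv} obtain it for complex surfaces from Ellingsrud's
theorem on the Hilbert scheme of arithmetically Cohen--Macaulay curves. Both
works allow entries of higher degree, which we do not consider. Our
Lemma~\ref{lem.key} can also be read off, in any characteristic, from the
Gulliksen--Neg{\aa}rd resolution~\cite{gn} of an ideal of submaximal minors of
codimension~$4$. We use none of these results. Our proof of that lemma needs
only linear algebra, unique factorization, and the fact that an ideal generated
by linear forms is prime.

\smallskip
(4) The matrix we use is classical. For $n = 3$ its determinant is the
Cayley--Salmon form $l_1 l_2 l_3 - m_1 m_2 m_3$ of a cubic surface;
see~\cite{hlv}. A matrix of the same shape is used
in~\cite[Proposition 1.1]{llv} to exhibit a smooth determinantal surface. The
contribution of this note is the independence argument for the multiples of its
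cofactors, given in Lemma~\ref{lem.triangular} and Section~\ref{sect.final}.

\section{Reduction to a statement about cofactors}
\label{sect.strategy}

The formation of $Q_{r,n}$ and $\DHyp_{r,n}$ commutes with extension of the
base field, and the assertions of Theorem~\ref{thm.main} can be checked after
such an extension. From now on $k$ is algebraically closed, $r \geqslant 3$,
and
\[ d := (r-1)n^2 + 1 . \]

We first recall the parameter count. The condition that only scalar matrices
commute with all of $A_1, \dots, A_r$ is open. It holds when $A_1$ is diagonal
with distinct eigenvalues and $A_2$ has no zero entry. So a general fiber of the
dominant map $\pi$ contains an orbit of dimension $n^2 - 1$, and
\begin{equation} \label{e.upper}
\dim(Q_{r,n}) \leqslant rn^2 - (n^2 - 1) = d .
\end{equation}

Let $V$ be the $(r+1)$-dimensional space of linear forms in $x_0, \dots, x_r$.
For an $n \times n$ matrix $M$ with entries in $V$, put
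\[ T(M) := \Span_k \{ \, w c \mid w \in V, \ c \text{ a cofactor of } M \, \} . \]

\begin{lemma} \label{lem.key}
For some such matrix $M$ we have $\dim T(M) \geqslant d + 1$.
\end{lemma}

We prove this in Sections~\ref{sect.cyclic} and~\ref{sect.final}. The theorem
follows from it by the Jacobian criterion, as we now check.

\begin{proof}[Proof of Theorem~\ref{thm.main}, given Lemma~\ref{lem.key}]
Identify $(A_0, \dots, A_r) \in \Mat_n^{r+1}$ with the matrix
$M = x_0 A_0 + \dots + x_r A_r$, and consider the map
$D \colon M \mapsto \det(M)$ to the vector space of forms of degree $n$. The
partial derivatives of a determinant with respect to its entries are its
cofactors, so the image of $dD_{|M}$ is $T(M)$. By Lemma~\ref{lem.key}, $dD$
has rank $\geqslant d + 1$ on a non-empty open set. Choose $M$ in this set with
$A_0$ invertible. Wherever $A_0$ is invertible,
\[ D(M) = \det(A_0) \, P_B , \qquad
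B := (A_0^{-1} A_1, \dots, A_0^{-1} A_r) . \]
By the product and chain rules, the image of $dD_{|M}$ lies in the sum of the
line $k P_B$ and the image of $dP_{|B}$. Hence $dP_{|B}$ has rank
$\geqslant d$.

Consider the function fields
\[ K := k(\DHyp_{r,n}) \ \subset \ L := k(Q_{r,n}) \ \subset \
F := k(\Mat_n^r) . \]
We have shown that some $d$ coefficients $f_1, \dots, f_d \in K$ of $P_A$ have
linearly independent differentials in $\Omega_{F/k}$, and hence in
$\Omega_{L/k}$. Since $k$ is perfect, $\dim_L \Omega_{L/k} = \dim(Q_{r,n})$.
So equality holds in~\eqref{e.upper}, the differentials of the $f_i$ form a
basis of $\Omega_{L/k}$, and $\Omega_{L/K} = 0$. A finitely generated field
extension with no non-zero differentials is finite and separable. (For these
two facts on differentials,
see~\cite[Theorems I.4.8A and II.8.6A]{hartshorne}.) Thus $\overline{P}$ is
generically finite and separable, and $\dim(\DHyp_{r,n}) = d$.
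\end{proof}

\section{A cyclic matrix and paths in a polygon}
\label{sect.cyclic}

Choose $2n$ linear forms $l_1, \dots, l_n, m_1, \dots, m_n \in V$ such that
\begin{equation} \label{e.four}
\text{any four of them are linearly independent.}
\end{equation}
For example, take $x_0 + t x_1 + t^2 x_2 + t^3 x_3$ for $2n$ distinct values of
$t \in k$. This is the only place where $r \geqslant 3$ is needed. Set
\[ M := \begin{pmatrix}
l_1 & -m_1 & & \\
 & l_2 & \ddots & \\
 & & \ddots & -m_{n-1} \\
-m_n & & & l_n
\end{pmatrix}, \qquad
\begin{aligned}
\lambda &:= l_1 \cdots l_n , \\
\mu &:= m_1 \cdots m_n .
\end{aligned} \]
Only two permutations contribute to the determinant, and
$\det(M) = \lambda - \mu$. By unique factorization, $\lambda$ and $\mu$ are
linearly independent.

Indices will be read modulo $n$. Draw an oriented $n$-gon with vertex set
$\bbZ/n\bbZ$. Label the vertex $s$ by $l_s$ and the edge $s \to s+1$ by $m_s$.
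(For $n = 2$ there are two distinct edges.) For vertices $i$ and $j$, let
$\gamma_{ij}$ be the path $i \to i+1 \to \dots \to j$ with no repeated vertex.
Thus $\gamma_{ii}$ is a single vertex, while $\gamma_{i+1,i}$ contains every
vertex and every edge except $i \to i+1$. Define
\[ c_{ij} := \prod_{\substack{\text{edges } s \to s+1 \\
\text{on } \gamma_{ij}}} m_s \ \cdot
\prod_{\substack{\text{vertices } s \\ \text{not on } \gamma_{ij}}} l_s . \]
In particular,
\begin{equation} \label{e.ends}
l_i c_{ii} = \lambda \quad \text{and} \quad m_i c_{i+1,i} = \mu .
\end{equation}

\begin{lemma} \label{lem.cofactors}
The matrix $C = (c_{ij})$ is the adjugate of $M$. Consequently $T(M)$ contains
$\lambda$, $\mu$ and all the spaces $V c_{ij}$.
\end{lemma}

\begin{proof}
The $(i,j)$ entry of $MC$ is $l_i c_{ij} - m_i c_{i+1,j}$. For $j = i$ this is
$\lambda - \mu$, by~\eqref{e.ends}. For $j \neq i$ it is $0$, because
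$\gamma_{i+1,j}$ is obtained from $\gamma_{ij}$ by removing the vertex labeled
$l_i$ and the edge labeled $m_i$. So $MC = \det(M) I$ with $\det(M) \neq 0$,
and $C$ is the adjugate. The second assertion now follows from~\eqref{e.ends}.
\end{proof}

\begin{lemma} \label{lem.triangular}
Suppose the edge $e \to e+1$ is not on $\gamma_{ij}$, and let $J$ be the prime
ideal $(l_i, l_j, m_e)$ of $k[x_0, \dots, x_r]$. Then

\smallskip
{\rm (a)} $c_{ij} \notin J$;

\smallskip
{\rm (b)} $c_{pq} \in J$ whenever $(p,q) \neq (i,j)$ and $\gamma_{pq}$ is no
longer than $\gamma_{ij}$.
\end{lemma}

\begin{proof}
(a) Each linear factor of $c_{ij}$ is a label other than $l_i$, $l_j$, $m_e$.
By~\eqref{e.four}, it does not lie in $J$.

(b) If $c_{pq} \notin J$, then none of $l_i$, $l_j$, $m_e$ divides $c_{pq}$.
That is, $\gamma_{pq}$ passes through $i$ and $j$ and avoids the edge
$e \to e+1$. Deleting this edge turns the polygon into a segment, in which
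$\gamma_{ij}$ is the interval between $i$ and $j$. Hence $\gamma_{pq}$ contains
$\gamma_{ij}$, so it is either equal to $\gamma_{ij}$ or longer.
\end{proof}

\section{End of the proof of Theorem~\ref{thm.main}}
\label{sect.final}

We show that the matrix $M$ of Section~\ref{sect.cyclic} satisfies
Lemma~\ref{lem.key}. For each pair $(i,j)$ put
\[ U_{ij} := \Span(l_i, l_j, m_{i-1}) \cap \Span(l_i, l_j, m_j) , \]
and choose a complement $W_{ij}$ to $U_{ij}$ in $V$. By~\eqref{e.four}, the
dimension of $U_{ij}$ is $1$ for the $n$ pairs with $j = i$, is $3$ for the $n$
pairs with $j = i - 1$, and is $2$ for all other pairs. Therefore
\[ \sum_{i,j} \dim W_{ij} = (r+1)n^2 - 2n^2 = d - 1 . \]
By Lemma~\ref{lem.cofactors}, we have a linear map
\[ k^2 \oplus \bigoplus_{i,j} W_{ij} \longrightarrow T(M), \qquad
\bigl(a, b, (w_{ij})\bigr) \longmapsto
a \lambda + b \mu + \sum_{i,j} w_{ij} c_{ij} . \]
Its source has dimension $d + 1$, so it is enough to show that it is injective.

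Suppose that
\begin{equation} \label{e.relation}
a \lambda + b \mu + \sum_{p,q} w_{pq} c_{pq} = 0 , \qquad w_{pq} \in W_{pq},
\end{equation}
and that some $w_{pq}$ is non-zero. Among the pairs $(i,j)$ with
$w_{ij} \neq 0$, pick one for which $\gamma_{ij}$ is longest. Let $e$ be either
$i - 1$ or $j$. In both cases the edge $e \to e+1$ is not on $\gamma_{ij}$. The
prime ideal $J = (l_i, l_j, m_e)$ contains $\lambda$ and $\mu$, and by
Lemma~\ref{lem.triangular}(b) it contains every term $w_{pq} c_{pq}$ with
$(p,q) \neq (i,j)$. So~\eqref{e.relation} gives $w_{ij} c_{ij} \in J$, and
Lemma~\ref{lem.triangular}(a) gives $w_{ij} \in J$. As $w_{ij}$ is a linear
form, it lies in $\Span(l_i, l_j, m_e)$. This holds for both values of $e$, so
\[ w_{ij} \in U_{ij} \cap W_{ij} = 0 , \]
a contradiction.

Thus every $w_{pq}$ is zero, and then $a = b = 0$ because $\lambda$ and $\mu$
are linearly independent. This proves Lemma~\ref{lem.key}, and with it
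Theorem~\ref{thm.main}. \qed

\end{document}
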